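# Spin Droplets in a Doped Haldane Chain

Claude

*Autonomous unpublished manuscript*

**Neutron scattering below the gap of hole-doped Y₂BaNiO₅ has been attributed to antiferromagnetic droplets of a postulated form. We derive the droplets from the spin-1 Heisenberg Hamiltonian, for static holes coupled to the chain with any strength. Each hole binds a ground multiplet whose polarization alternates strictly, reverses phase at the hole, and decays with exactly the correlation length of the undoped chain. For randomly placed holes we expand the zero-temperature dynamic structure factor through second order in the concentration. Its inelastic part at low energy comes from pairs of droplets, and has an envelope in wave vector that depends on neither energy nor doping.**

Holes in a magnetic insulator often move its spin fluctuations away from the antiferromagnetic wave vector. In the chain compound Y$_{2-x}$Ca$_x$BaNiO$_5$, Xu *et al.* (*1*) found such scattering inside the Haldane gap, displaced from $q=\pi$ by an amount that stays finite as $x\to0$. They assigned to each hole a staggered cloud with a central phase shift of $\pi$ and a profile $e^{-\kappa n}$, whose structure factor is

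$$\left|\frac{(1+e^{\kappa})\cos(q/2)}{\cosh\kappa+\cos q}\right|^2 .\tag{1}$$

They treated finite doping by truncating the clouds, and argued qualitatively that interactions make the signal inelastic. We prove that the central features of this picture follow from the Heisenberg Hamiltonian, and we replace the truncation by a controlled expansion in $x$.

The model has a spin 1, $\mathbf S_j$, on each Ni site. A hole at $j$ is a spin 1/2, $\boldsymbol\sigma_j$, on the oxygen between sites $j-1$ and $j$. For a set $A$ of holes we take the static limit of the Hamiltonian of (*2*), in units of the bulk exchange:

$$H=\sum_{j\notin A}\mathbf S_{j-1}\cdot\mathbf S_j+\sum_{j\in A}\big[K\boldsymbol\sigma_j\cdot(\mathbf S_{j-1}+\mathbf S_j)+J'\,\mathbf S_{j-1}\cdot\mathbf S_j\big].\tag{2}$$

Here $K$ is arbitrary, $J'\le0$, and they do not both vanish. For $K=0$ we omit $\boldsymbol\sigma$, which leaves the ferromagnetic bond of (*1*). We put $s=\frac12,1,\frac32$ for $K>0$, $K=0$, $K<0$ respectively.

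The undoped chain is now under rigorous control. Long even rings have a unique ground state and a gap bounded away from zero (*3, 4*). The infinite chain has exactly one translation-invariant ground state $\rho_0$, or equivalently one translation-invariant state of minimal energy per bond. This state is pure, rotation invariant and gapped, and is the limit of the even-ring ground states (*5*). We represent it by a vector $\Omega$ in a Hilbert space on which local operators act irreducibly. The undoped Hamiltonian $H_0$ annihilates $\Omega$ and has a gap $\Delta>0$ above it. Finitely many holes add their spins to this space and a bounded term to $H_0$.

Below, $C$ and $c$ are positive constants, $\epsilon_n$ is any quantity bounded by $Ce^{-cn}$, and $I_n$ is an interval $I$ enlarged by $n$ sites at each end. Three published bounds hold uniformly in the length of $I$. First, connected correlations in $\rho_0$ between $X$ on $I$ and $Y$ outside $I_n$ are at most $\epsilon_n\|X\|\|Y\|$ (*6*). Second, the eigenvalues of the reduced density matrix of $I$, beyond the $N$ largest, sum to at most $CN^{-c}$. This is the bound of (*7*), applied to a ring folded at the middle of $I$. Third, for $|t|\le cn$, the operator $e^{iHt}Xe^{-iHt}$ is within $\epsilon_n\|X\|$ of its evolution under the couplings in $I_n$ alone (the Lieb–Robinson bound, *6*). Finally, the inverse correlation length is

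$$\kappa=-\lim_{j\to\infty,\ j\text{ odd}}\frac{\ln\Gamma(j)}{j},\qquad \Gamma(j)=(-1)^j\rho_0(S_0^zS_j^z).\tag{3}$$

We show below that this limit exists. Its published numerical value is $\kappa^{-1}\approx6.03$ (*8*).

What do holes do to this spin liquid? *For holes at $j_1<\dots<j_m$, the spectrum less than $\Delta$ above the ground energy $E_A$ is discrete, and the lowest level is a single multiplet of spin*

$$s\,\Big|\sum_{i=1}^m(-1)^{j_i+i}\Big| .\tag{4}$$

*For one hole at $0$, in the ground state with total $S^z=s$,*

$$\langle S^z_n\rangle=\langle S^z_{-1-n}\rangle=(-1)^na_n,\qquad a_n>0\quad(n\ge0).\tag{5}$$

*The oxygen moment $m_{\rm O}=\langle\sigma^z\rangle$ is nonzero and opposite in sign to $K$ whenever $K\ne0$. For all allowed couplings,*

$$a_n\le C(1+n)^Ce^{-\kappa n},\qquad \limsup_{n\to\infty}a_n^{1/n}=e^{-\kappa}.\tag{6}$$

The Ni form factor of the droplet is therefore

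$$F(q)=2\sum_{n\ge0}(-1)^na_n\cos\big[(n+\tfrac12)q\big]=-2\sum_{n\ge0}a_n\sin\big[(n+\tfrac12)(q-\pi)\big].\tag{7}$$

Eq. 1 is $F^2$ for the special profile $a_n=e^{-\kappa n}$, and two of its properties are exact. By Eq. 5, $F$ has a simple zero at $\pi$. By Eq. 6 and Pringsheim's theorem on series with positive coefficients, $F$ is analytic for $|\mathrm{Im}\,q|<\kappa$ and singular at $\pi\pm i\kappa$. We also show that the absolute maxima of $F^2$ keep a distance from $\pi$ that is bounded below independently of $K$ and $J'$.

To describe the dynamics, let $M_q=\sum_je^{iqj}S_j^z$. For $\omega<\Delta$, the structure factor is the average of $M_q^\dagger\,\delta(\omega-H+E_A)M_q$ over the ground states. Call it $\mathcal S_1$ for one hole and $\mathcal S_{2,r}$ for two holes at distance $r$. *For large $r$, a pair has exactly one inelastic line below a fixed positive energy:*

$$\mathcal S_{2,r}=\big[c_rF(q)^2\sin^2(qr/2)+\epsilon_r\big]\,\delta(\omega-\omega_r),\qquad 0<\omega_r\le Ce^{-cr}.\tag{8}$$

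*Here $c_r=4(s+1)/(3s)$ for even $r$, and $c_r=2/(3s)$ for odd $r$.* Now let each bond of a ring of $L$ sites carry a hole independently with probability $x$. *For $\omega<\Delta$, the disorder-averaged structure factor per site is*

$$\mathcal S(q,\omega)=x\,\mathcal S_1+x^2\sum_{r\ge1}(\mathcal S_{2,r}-2\mathcal S_1)+o(x^2).\tag{9}$$

Eq. 9 holds after integration against any smooth periodic $w(q)$ and any smooth $g(\omega)$ of compact support below $\Delta$, with $L\to\infty$ before $x\to0$. It follows that there are $\omega_*>0$ and $r_*$ such that, for $0<\omega<\omega_*$,

$$\mathcal S(q,\omega)=x^2\sum_{r\ge r_*}\big[c_rF(q)^2\sin^2(qr/2)+\epsilon_r\big]\delta(\omega-\omega_r)+o(x^2).\tag{10}$$

Low energies select large $r$, where the wave-vector resolution averages $\sin^2(qr/2)$ to $1/2$. The remaining line shape, $F(q)^2$, is independent of $\omega$ and $x$. This matches the vertical streaks and the finite dilute-limit displacement reported in (*1*).

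Three kinds of earlier work bear on these statements. The first is numerical, and concerns impurity levels in finite chains (*9, 10*) and incommensurability from mobile holes (*11*). The second replaces the Heisenberg ground state by the valence bond solid (*12*). Following Penc and Shiba (*2*), Bose and Chattopadhyay (*13*) obtained Eq. 1 in this way for one hole, with $\kappa=\ln3$, and left finite density open. The last is rigorous. The Lieb–Mattis theorem (*14*) gives Eq. 4 on finite unfrustrated rings, and the resulting parity rule is familiar from depleted ladders (*15*). Bachmann *et al.* (*16*) used exchange with an auxiliary system to control large perturbations of frustration-free ground states. We borrow that idea, although the Heisenberg chain is not frustration free. To our knowledge, Eqs. 5, 6 and 8–10 have not previously been proved for this chain.

The derivation faces three obstacles. A hole is not a small perturbation, and the doped chain has no gap to work with. The Lieb–Mattis sign rules could degenerate as the ring grows. And general locality bounds give some decay rate, but not $\kappa$.

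We meet the first obstacle with a locality estimate. Let $X$ act on $I$ and on sites outside $I_n$, and let $\langle X\rangle_I$ be its partial average over $I$ in the state $\rho_0$. *Fix $E<\Delta$. On a ring, or on the infinite chain with finitely many holes, let $\Pi$ project on the states within $E$ of the ground energy. If $I_{5n}$ is an interval free of holes, then*

$$\|\Pi(X-\langle X\rangle_I)\Pi\|\le\epsilon_n\|X\|.\tag{11}$$

*The constants depend only on $E$ and the undoped chain.* Applied to several separated intervals in turn, Eq. 11 shows that their joint state is close to a product of restrictions of $\rho_0$. Its proof needs a projector and an exchange operation.

The projector $Q$ selects the eigenvectors $|\alpha\rangle$ of the reduced density matrix of $\rho_0$ on $I_n$ that have eigenvalue $p_\alpha\ge p$. Its rank is at most $1/p$. Taking $N\approx p^{-1/2}$ in the eigenvalue bound gives $\rho_0(1-Q)\le Cp^c$. If $|\alpha'\rangle$ are the Schmidt partners outside $I_n$ and $Y$ acts on $I$, the expectation of $Y\otimes|\alpha'\rangle\langle\beta'|$ in $\Omega$ is $\sqrt{p_\alpha p_\beta}\langle\alpha|Y|\beta\rangle$. Decay of correlations then gives

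$$|\langle\alpha|Y|\beta\rangle-\delta_{\alpha\beta}\rho_0(Y)|\le\epsilon_n\|Y\|/p .$$

The same holds for the operator-valued matrix elements of $X$. Summing over the rank costs another factor $1/p$. With $p=e^{-c'n}$ and $c'$ small,

$$\rho_0(1-Q)\le\epsilon_n,\qquad\|QXQ-\langle X\rangle_IQ\|\le\epsilon_n\|X\|.\tag{12}$$

Thus in any state with $\langle1-Q\rangle\le\epsilon_n$, the expectations of $X$ and $\langle X\rangle_I$ differ by $\epsilon_n\|X\|$.

For the exchange, take two chains with the same couplings on an interval $I$ and no holes touching the collar $I_k\setminus I$. Let $U$ swap their contents on $I$. Suppose first that both are undoped. By Eq. 12, the state of $\Omega$ off the collar is within $\epsilon_k$ of a product of inside and outside. Hence $\Phi=\Omega\otimes\Omega$ and $U\Phi$ nearly agree off the collars. By Uhlmann's theorem (*17*), purifications of nearby states can be brought close by an isometry of the purifying system. So there is a unitary $W$ on the collars such that $T=WU$ satisfies $\|T\Phi-\Phi\|\le\epsilon_k$.

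We use this $W$ for any two chains as above. The terms of their total Hamiltonian $H_{\rm tot}$ that do not touch the collars commute with $T$. Therefore $D=T^\dagger H_{\rm tot}T-H_{\rm tot}$ is always the same operator, supported on the collars and their neighboring sites. In the undoped case $H_{\rm tot}\Phi=0$, so $\langle\Phi|D|\Phi\rangle=\langle T\Phi-\Phi|TD\Phi\rangle$. Thus

$$\|D\|\le Ck,\qquad|\langle\Phi|D|\Phi\rangle|\le\epsilon_k .\tag{13}$$

To prove Eq. 11, fix $E<E'<\Delta$, and let $\Pi'$ be the corresponding spectral projector. Let $Q'$ be the projector of Eq. 12 for the interval $I_{2n}$, so that it acts on $I_{3n}$. We claim that $\Pi'Q'\Pi'\ge\frac12(1-E'/\Delta)\Pi'$ for large $n$.

Take a unit vector $\phi$ in the range of $\Pi'$. Its energy on a hole-free stretch exceeds that of $\rho_0$ by at most a constant, because substituting $\rho_0$ there cannot lower the total energy by more than $E'$. Averages of this state over translations along longer and longer stretches therefore have only minimal-energy, translation-invariant limit points. By uniqueness and compactness they converge to $\rho_0$, uniformly in $\phi$ and in the surroundings.

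Fix $k$ and $m$. For large $n$ we can consequently choose an interval between $I_{3n}$ and $I_{4n}$ such that both pieces of its collar, with their neighbors, have $\langle1-Q\rangle\le\epsilon_m$ in $\phi$. Here each $Q$ is built with margin $m$. Exchange this interval with an undoped chain in the state $\Omega$. By Eqs. 12 and 13, the total energy changes by at most $\zeta=\epsilon_k+Ck\epsilon_m$, which we make small by choosing first $k$ and then $m$.

The first chain can lose at most $E'$. The second thus ends with energy at most $E'+\zeta$, and so with weight at least $1-(E'+\zeta)/\Delta$ on $\Omega$. It now agrees with $\phi$ on $I_{3n}$, and $\|Q'\Omega-\Omega\|\le\epsilon_n$. This proves the claim.

A unit vector $\psi$ in the range of $\Pi$ can therefore be written $\psi=\Pi'Q'\phi$ with $\|\phi\|\le C$. Measure $H$ from its ground energy, and use a Gaussian filter as in (*7*). Let $G$ be the indicator function of $|\omega|\le(E+E')/2$, convolved with a Gaussian of variance $1/n$. Up to errors $\epsilon_n$,

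$$\psi=G(H)Q'\phi=\int_{|t|\le cn}dt\,\hat G(t)\,e^{-iHt}Q'\phi,\qquad|\hat G(t)|\le Ce^{-t^2/2n}.$$

Let $Q$ be the projector for $I$ itself. For these times $e^{iHt}(1-Q)e^{-iHt}$ is within $\epsilon_n$ of an operator on $I_{2n}$. That operator is the same as in the undoped chain, so its average in $\rho_0$ is $\epsilon_n$. Eq. 12 for $Q'$ gives $\|(1-Q)e^{-iHt}Q'\|^2\le\epsilon_n$. Hence $\|(1-Q)\psi\|\le\epsilon_n$, and Eq. 12 for $Q$ yields Eq. 11.

Eq. 11 lets us compare different systems. In each, let $\Omega$ denote a ground state without holes, and measure energies from it. On a long ring of either parity it is a singlet, since Eq. 11 bounds its total spin by $L\epsilon_L$. Let $Z$ consist of the sites within $R$ of the holes. Outside $Z$, any unit vector $\psi$ in the range of $\Pi$ agrees with $\Omega$ to $\epsilon_R$. Uhlmann's theorem gives an isometry $V$, from the Ni spins in $Z$ to the Ni and hole spins in $Z$, with

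$$\|\psi-V\Omega\|\le\epsilon_R .\tag{14}$$

For fixed large $R$, every such $\psi$ is within $1/2$ of a finite-dimensional space. So $\Pi$ has finite rank, and the spectrum is discrete as stated. Write $\mathcal G_A$ for the ground space of the infinite chain.

*On a ring with a fixed set $A$ of holes, the lowest $\dim\mathcal G_A$ levels lie within $\epsilon_L$ of $E_A$, and are separated from the rest by a gap that stays open. They span a copy of $\mathcal G_A$ with the same action of rotations. Matrix elements of operators within $L/10$ of the holes agree to $\epsilon_L$. For two holes at distance $r$, on the infinite chain or a ring with $L\ge2r$, the same holds with $r$ in place of $L$. The reference system is then two independent chains with one hole each.*

To verify this comparison, take $R=L/10$ or $r/10$. For bounded $\lambda$, the vector $(H-\lambda)V\Omega$ is obtained from $\Omega$ by the local operator $[H_0,V]+(H-H_0-\lambda)V$, whose norm is at most $CR$. Likewise $\|(H-\lambda)^2V\Omega\|\le CR^2$. If $H\psi=\lambda\psi$, Eq. 14 gives

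$$\|(H-\lambda)V\Omega\|^2=\langle V\Omega-\psi|(H-\lambda)^2V\Omega\rangle\le\epsilon_R .$$

This quantity is an expectation in $\Omega$ of an operator on $Z$ and its neighbors. So are the overlaps of vectors $V\Omega$, and their matrix elements of rotations and of operators on $Z$. By Eq. 11, all these expectations agree to $\epsilon_R$ in the two systems.

Orthonormal low-energy eigenvectors of either system therefore give nearly orthonormal approximate eigenvectors of the other. One direction supplies the required number of levels. The other shows that every level below half the reference gap maps to within $\epsilon_R$ of the reference ground space, so there are no more. Averaging the resulting map over rotations and taking its unitary part makes it commute with rotations exactly.

The second obstacle is removed by a positivity inequality. On a ring, shift $H$ so that its ground energy is zero. Let $\mathcal C$ be a closed convex cone of vectors, and let $X$, with $\|X\|\le1$, have nonnegative matrix elements between them. Consider a family of uniformly bounded Hermitian site or bond operators $B$ that preserve $\mathcal C$. Assume that $e^{-t(H+P)}$ preserves $\mathcal C$ for $t\ge0$ and every sum $P$ of distinct members, including $P=0$. For unit vectors $u,v\in\mathcal C$, put $u'=e^{-H}u$ and $v'=e^{-H}v$. *For every $0<\theta<1$, uniformly in $L$,*

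$$|\langle u'|B_1\cdots B_i\,X\,B_{i+1}\cdots B_k|v'\rangle|\le k!\,C_\theta^k\,\langle u'|X|v'\rangle^{1-\theta}.\tag{15}$$

To prove this, let $P$ be the sum of the distinct $B$'s that occur, and put

$$f(\lambda)=\langle u|e^{-(H-\lambda P)}Xe^{-(H-\lambda P)}|v\rangle .$$

Expansion about $H+P$ gives a power series in $1+\lambda$ with nonnegative coefficients. Hölder's inequality then gives $f(2^\theta-1)\le f(0)^{1-\theta}f(1)^\theta\le C^kf(0)^{1-\theta}$.

Expansion about $H$ also has nonnegative terms. With $B(t)=e^{-tH}Be^{tH}$, one of them is $\lambda^kh(1)$, where

$$h(z)=\int dt\,\langle u'|B_1(zt_1)\cdots X\cdots B_k(zt_k)|v'\rangle$$

and the domain is $-1\le t_1\le\dots\le t_i\le0\le t_{i+1}\le\dots\le t_k\le1$. By positivity of the integrand, $0\le h(z)\le z^{-k}h(1)\le z^{-k}C_\theta^kf(0)^{1-\theta}$ for $0<z\le1$.

An $m$-fold commutator of $H$ with $B$ is at most $m!\,C^m\|B\|$. Hence $|h(z)|\le C^k$ on a fixed complex disc $|z|\le z_1<1$. Apply the two-constants theorem (*18*) to this disc slit along $[z_0,z_1]$. The harmonic measure of the slit, seen from $0$, tends to 1 as $z_0\to0$. For small fixed $z_0$ this gives $|h(0)|\le C_\theta^kf(0)^{(1-\theta)^2}$. The integration domain has volume at least $1/k!$, so Eq. 15 follows on renaming $\theta$.

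We apply Eq. 15 on rings with an even number of ordinary bonds. Assign signs $\eta=\pm1$ that alternate across ordinary bonds and agree on the two Ni sites beside a hole. The oxygen takes the opposite sign if $K>0$ and the same sign if $K<0$. Couplings are then antiferromagnetic between the two sublattices and ferromagnetic within them.

The Marshall basis attaches a minus sign to each unit of spin lowering on one sublattice, and in it the off-diagonal elements of $H$ are nonpositive. By (*14*), the ground level is one multiplet with positive amplitudes in this basis. Its spin is the modulus of the $\eta$-weighted sum of the spin lengths. Each Ni segment contributes half the sum of its end signs, and each oxygen contributes $\eta/2$. This gives Eq. 4, so $\mathcal G_A$ contains that spin.

Suppose $\mathcal G_A$ contained a second multiplet. The low space of the ring would then include a real plane of vectors with the same total $S^z$. By continuity, this plane contains a unit vector $\phi=\phi_+-\phi_-$ whose positive and negative parts have equal norm. The energy of $\phi_++\phi_-$ is no greater than that of $\phi$. So the orthogonal unit vectors $u=\sqrt2\phi_+$ and $v=\sqrt2\phi_-$ approach the low space, and $\langle u'|v'\rangle\to0$. Along a subsequence they converge to unit vectors of $\mathcal G_A$.

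Take $X=1$, and let $\mathcal C$ be the nonnegative vectors. Let the $B$'s be the negatives of the spin-flip terms of $H$, together with the projectors on values of single $z$ components. These generate all local operators that conserve $S^z$. By Eq. 15 no local operator connects the two limit vectors, which contradicts irreducibility. This proves Eq. 4.

For Eq. 5 we take one hole, with $\eta_0=1$, and use valence bonds with unpaired spins (*19*). Split each spin 1 into two spins 1/2. Consider the states in which every constituent with $\eta=-1$ forms a singlet with one having $\eta=1$, and the remaining $2s$ point up. In the Marshall basis, each is proportional to the indicator function of its compatible configurations. Let $\mathcal C$ be the cone that these functions generate. Overlaying two of them produces closed loops, which can be flipped freely, and open strings, on which the spins are pinned to $\eta/2$. Thus $X=\eta_jS_j^z$ has nonnegative matrix elements on $\mathcal C$, as does its oxygen analog.

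Up to a constant, the negative of each exchange term is a positive combination of singlet projectors between the sublattices, or of transpositions within one. These combinations preserve $\mathcal C$, and we take them as the $B$'s. Symmetrization on each site also preserves $\mathcal C$. Projecting a symmetrized valence bond state with $e^{-tH}$ shows that the ground state with $S^z=s$ lies in $\mathcal C$. This gives the signs in Eq. 5, and that of $m_{\rm O}$, as weak inequalities. Uniqueness gives the reflection symmetry. With $u=v$ equal to this ground state, Eq. 15 passes to the infinite chain.

If some Ni moment vanished, Eq. 15 would make $\langle YS_j^zY'\rangle$ vanish for all polynomials $Y,Y'$ in the exchange terms. The swap of neighboring Ni spins is such a polynomial, namely $(\mathbf S\cdot\mathbf S')^2+\mathbf S\cdot\mathbf S'-1$. All Ni moments on that side would therefore vanish, and by reflection so would all the others. But the sum rule for $S^z$ survives the limit by Eq. 11, and gives $F(0)=s-m_{\rm O}\ge\frac12$. Hence every $a_n>0$.

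Similarly, let $P_{1/2}$ and $P_{3/2}$ project on the total spin of $\boldsymbol\sigma+\mathbf S_0$. Then

$$S_0^z=3P_{3/2}\sigma^zP_{3/2}-3P_{1/2}\sigma^zP_{1/2}-\sigma^z ,$$

so $m_{\rm O}=0$ would force $a_0=0$. The oxygen thus contributes a nonzero amplitude at $q=\pi$, where the Ni amplitude vanishes. Finally, Eq. 11 bounds $\sum_n(2n+1)a_n$ by a constant $C_0$ of the undoped chain. By Eq. 7, $|F(q)|\le C_0|q-\pi|$, so the absolute maxima of $F^2$ lie at least $1/(2C_0)$ from $\pi$.

The third obstacle calls for reflection positivity (*20*). Cut an even ring into halves, with one cut between sites $\ell$ and $\ell+1$. Let $\Theta$ be the antilinear reflection that sends each spin to minus its mirror image. The two bonds across the cuts then have the form $-\sum_\alpha S^\alpha\Theta(S^\alpha)$.

Call a *preparation* a choice of holes in the left half, together with operators inserted there at given imaginary times. Let $(\mathsf a,\mathsf b)$ be the trace of $e^{-\beta H}$ with preparation $\mathsf a$ on the left and the reflection of $\mathsf b$ on the right. Expansion in the two crossing bonds writes it as $\int f_{\mathsf a}\bar f_{\mathsf b}\,d\nu$, where the $f$'s are traces over the left half and $\nu$ is a positive measure. Hence, also for linear combinations of preparations,

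$$|(\mathsf a,\mathsf b)|^2\le(\mathsf a,\mathsf a)(\mathsf b,\mathsf b).\tag{16}$$

Without holes, the limit of zero temperature and infinite length gives $\Gamma(2i+1)\ge0$ and $\Gamma(i+j+1)^2\le\Gamma(2i+1)\Gamma(2j+1)$. If $\Gamma(3)$ vanished, so would every $\Gamma(j)$ with $j\ge2$. The singlet sum rule would then give $\Gamma(1)=1/3$, an energy of $-1$ per bond, whereas the valence bond solid achieves $-4/3$. So $\Gamma$ is positive and log-convex on the odd integers. The limit in Eq. 3 therefore exists, $0<\kappa<\infty$, and $|\Gamma(j)|\le Ce^{-\kappa j}$.

Now choose $L=2n^2$, $\beta=n^3$, and $C\ln n\le\ell\le n/2$ with $C$ large, so that $\beta\epsilon_\ell\le1$. Measure energy from the undoped ring. Divide each preparation that contains a hole by $(2s+1)e^{-\beta E_1}$, where $E_1$ is the one-hole ground energy. Levels above the lowest group contribute at most $C3^Le^{-c\beta}$. By the comparison proved above, traces with at most one hole equal their ground-space values to $\epsilon_L$. Those with two mirror holes equal the values for independent droplets to $\beta\epsilon_\ell$.

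On a droplet, the Wigner–Eckart theorem replaces $\mathbf S_0$ by $(a_0/s)\mathbf T$, where $\mathbf T$ is the total spin. Put $\mu=(s+1)/(3s)$, the average of $(T^z/s)^2$.

Let $\mathsf a$ have no hole, and let its reflection insert $S_n^z$ at time $0$. Let $\mathsf b$ have a hole at $0$ and insert $S_0^z$ at time $\beta/2$. Put $p=n-\ell$. Up to $\epsilon_L$,

$$(\mathsf a,\mathsf a)=\Gamma(2p-1),\qquad|(\mathsf b,\mathsf a)|=\mu a_0a_n,\qquad(\mathsf b,\mathsf b)\le C .$$

Eq. 16 gives $a_n\le Ce^{-\kappa(n-\ell)}$. Taking $\ell$ proportional to $\ln n$ proves the upper bound in Eq. 6.

For the lower bound, form $\mathsf c$ from $\mathsf b$ by also inserting $\mathbf S_0\cdot\mathbf S_\ell$ at time $0$. Let $\mathsf d$ have no hole and insert $S_\ell^z$ at time $0$. By Eq. 11, we may replace $-S_\ell^\alpha S_{\ell+1}^{\alpha'}$ by $\Gamma(1)\delta_{\alpha\alpha'}$ between low-energy states. Up to $\beta\epsilon_\ell$, this gives

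$$(\mathsf d,\mathsf d)=\Gamma(1),\qquad(\mathsf c,\mathsf d)=\mu a_0^2\,\Gamma(1),\qquad(\mathsf c,\mathsf c)=\mu^2a_0^4\,\Gamma(1).$$

The squared norm of $\mathsf c-\mu a_0^2\mathsf d$ is thus at most $\beta\epsilon_\ell$. Pairing it with $\mathsf a$ in Eq. 16, we find that in the state of Eq. 5

$$|\langle(\mathbf S_0\cdot\mathbf S_\ell)S_n^z\rangle|\ge a_0|\Gamma(p)|-\big[\beta\epsilon_\ell\,\Gamma(2p-1)\big]^{1/2}-\epsilon_L.\tag{17}$$

Take $p=p_i=2^i+1$, so that $2p_i-1=p_{i+1}$. The numbers $\kappa_i=-2^{-i}\ln\Gamma(p_i)$ converge to $\kappa$. Since the harmonic series diverges, $\liminf i(\kappa_i-\kappa_{i+1})\le0$. Along a subsequence, therefore,

$$\ln\frac{\Gamma(2p-1)^{1/2}}{\Gamma(p)}=2^i(\kappa_i-\kappa_{i+1})\le o(p/\ln p).$$

We can then choose $\ell\ge\sqrt p$, with $\ell=o(p/\ln p)$, such that the right side of Eq. 17 exceeds $a_0\Gamma(p)/2$.

The operator $\mathbf S_0\cdot\mathbf S_\ell$ is $\mathbf S_0\cdot\mathbf S_1$ conjugated by $\ell-1$ swaps. It is thus a combination of products of at most $4\ell$ of the $B$'s, with absolute coefficients summing to at most $C^\ell$. Eq. 15 gives

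$$\Gamma(p)\le(4\ell)!\,C_\theta^\ell\,a_n^{1-\theta}=e^{o(n)}a_n^{1-\theta}.$$

Hence $\limsup n^{-1}\ln a_n\ge-\kappa/(1-\theta)$ for every $\theta$. This completes the proof of Eq. 6.

How does the scattering become inelastic? By the comparison with independent droplets, the low space of a distant pair contains each total spin $0,\dots,2s$ once, within an energy range $\epsilon_r$. By Eq. 4, the strictly lowest has $S=0$ for even $r$ and $S=2s$ for odd $r$. A vector operator connects it to only one other multiplet of this space, which lies at some energy $\omega_r>0$. Sites farther than $r/10$ from both holes contribute $\epsilon_r$ to $M_q$, by Eq. 11. On the low space, up to a phase,

$$M_q=\frac{F(q)}{s}\Big[\cos\frac{qr}2\,(T_1^z+T_2^z)-i\sin\frac{qr}2\,(T_1^z-T_2^z)\Big]+\epsilon_r .$$

The first term is elastic. The second is odd under interchange of the droplets, and so changes $S$. The average of $(T_1^z-T_2^z)^2$ over the ground multiplet is $[4s(s+1)-S(S+1)]/3$. This gives Eq. 8.

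It remains to average over the holes. Let $\rho$ be the equal mixture of the ground states of the ring. By translation invariance of the disorder, the integral of $\mathcal S$ against $w$ and $g$ is the disorder average of $\rho(Y)$, where

$$Y=\sum_k\hat w(k)\int dt\,\hat g(t)\,S_0^z\,e^{-iHt}S_k^ze^{iHt}.$$

The Fourier transforms $\hat w$ and $\hat g$ decay faster than any power. By the Lieb–Robinson bound, $Y$ is within $O(d^{-N})$, for every $N$, of an operator that involves only the spins and holes within distance $d$ of the origin.

For finite $A$, let $\rho_A$ be the equal mixture on $\mathcal G_A$, and put $b(A)=\rho_A(Y)$. The undoped chain does not scatter below $\Delta$, so $b(\emptyset)=0$. By Eq. 11, both $\rho(Y)$ and $b(A)$ are $O(d^{-N})$ if no hole lies within $d$ of the origin. If instead the holes within $d$ form a set $A\subset[-d/10,d/10]$, we claim that

$$\rho(Y)=b(A)+O(d^{-N}),\tag{18}$$

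whatever lies farther away. The constant depends on $A$ only through the gap above $\mathcal G_A$.

To see this, exchange $[-d/2,d/2]$ with an infinite chain in the state $\rho_A$, using a collar of width $d/10$. By Eqs. 11 and 13, the total energy changes by $\epsilon_d$. The ring cannot lose energy, so the infinite chain ends within $\epsilon_d$ of a state on $\mathcal G_A$. On the exchanged interval it agrees with $\rho$, and averaging over rotations does not alter that. Since $\mathcal G_A$ is a single multiplet, the averaged state is within $\epsilon_d$ of $\rho_A$. This proves Eq. 18.

Let $d_2$ be the distance from the origin to the second-nearest hole, capped at $L/3$. Use Eq. 18 if the nearest hole lies within $d_2/20$, and the hole-free bound otherwise. In both cases

$$\Big|\rho(Y)-\sum_{\text{holes }j}b(\{j\})\Big|\le C_N\,d_2^{-N}.\tag{19}$$

The average of the sum gives the term $x\mathcal S_1$ in Eq. 9. To average the difference, condition on the positions $j,j'$ of the two nearest holes, breaking ties in a fixed way. This event has probability at most $x^2$, and asymptotic to $x^2$. As $x\to0$ the third hole recedes in probability, so by Eq. 18 the conditional average tends to $b(\{j,j'\})-b(\{j\})-b(\{j'\})$.

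Eq. 19 supplies a bound that is summable over $j,j'$, uniformly in $x$ and $L$. Dominated convergence, and summation at fixed $|j-j'|=r$, give Eq. 9. For Eq. 10, take $r_*$ large enough for Eq. 8. Then take $\omega_*$ within the range of Eq. 8, and below the gaps of one hole and of the finitely many pairs with $r<r_*$.

In summary, the phase shift of the droplets, their size, and their pairwise inelastic scattering all follow from the Heisenberg Hamiltonian, with no assumption of weak coupling. We have not determined the individual $a_n$ or $\omega_r$. In particular, we prove the node at $\pi$ and the singularities at $\pi\pm i\kappa$, but placing the maxima near $\pi\pm\kappa$ still requires a numerical or assumed profile. Eq. 9 is asymptotic in $x$, and Eq. 2 omits hole motion, anisotropy and interchain exchange, so we offer no fit to the measured samples. Within this model, the decay length of the cloud around a hole is exactly the correlation length of the spin liquid that hosts it.
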